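# Globally Exponentially Stable Observers for Vision-Aided Inertial Navigation Systems With Unknown IMU Biases

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider the joint estimation of the attitude, position, linear velocity, gyro bias and accelerometer bias of a rigid body from inertial measurements and (stereo or monocular) bearings of known landmarks. We construct a hybrid observer of fixed dimension that is globally exponentially stable and needs no prior bound on the biases. Its observability hypothesis is also necessary for robust global exponential estimation, even with unlimited memory. We verify this hypothesis under explicit excitation conditions, which hold for generic periodic motions of a single camera observing only two landmarks. A counterexample shows that the uniform observability condition of the bias-free theory does not suffice when biases are present.

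## I. Introduction

A vision-aided inertial navigation system (INS) corrects the drift of an inertial measurement unit (IMU) with camera observations of known landmarks. Much of this drift comes from the gyro and accelerometer biases, which must therefore be estimated with the motion. The gyro bias is the main obstacle to a global design, because it multiplies states that a monocular camera does not measure.

### A. Motivation and Prior Literature

Wang, Berkane and Tayebi [1, Theorem 1] obtained an almost globally asymptotically stable (AGAS) observer for a bias-free IMU. Their result holds for any output that is linear in a lifted state in $\mathbb R^{15}$, provided that the lifted system is uniformly observable. They left open the estimation of both biases with the same guarantee, and the 2026 tutorial [2] still lists this problem as open.

For a bias-free IMU, global exponential stability (GES) has since been obtained from Kalman filters on linear embeddings [3], [4]. With biases, global results are available when full landmark positions are measured [5], and for feature range estimation with an accelerometer bias [6]. The recent designs [7], [8] estimate the gyro bias from bearings or scalar measurements, with local guarantees. The closest result that we know is that of Liu and Shen [4], who report semi-global stability when input biases are estimated.

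For general nonlinear systems, incremental detectability is necessary for robust estimation [9], [10], and moving horizon estimators are robustly stable under conditions of this type [11]. In continuous time, these estimators store whole signal segments and optimize globally over trajectories, so they are not finite-dimensional observers.

Our design borrows several ideas. A search over nonlinearly entering parameters in a known compact set appears in [12], [13]. Newton observers are due to [14], the combination of a local and a global observer is studied in [15], and our damping rule is that of [16]. The linearity of visual-inertial initialization for a frozen gyro bias is exploited in [17].

### B. Contributions and Organization of the Paper

1. We give a GES observer that estimates both biases, along bounded motions, for the whole class of outputs in [1, Theorem 1]. Without noise, the error decays doubly exponentially after a time that does not depend on the initial estimate.
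2. We show that the hypothesis is sharp: our observer succeeds whenever any robust global exponential estimator exists.
3. We show that no observer can estimate the biased system under the hypotheses of [1, Theorem 1] alone.
4. We give explicit sufficient conditions with two landmarks, the smallest possible number. The conditions in [1] require three.

Sections II and III fix the notation and the problem. Section IV contains the observer and its stability and observability analysis. Section V shortens the initial transient. The proofs are in the Appendix.

## II. Preliminary Material

We write $\|\cdot\|$ for the Euclidean and induced norms, $e_i$ for the canonical basis vectors, $\otimes$ for the Kronecker product, and $(u,w)$ for stacked vectors. For $u,w\in\mathbb R^3$, $u^\times w=u\times w$. For a unit vector $u$, $\pi(u)=I_3-uu^\top$.

A matrix function $\Gamma$ is *persistently exciting* (PE) if $\int_t^{t+\delta}\Gamma^\top\Gamma\,ds\ge\mu I$ for some $\delta,\mu>0$ and all $t\ge0$. A pair $(A(t),C(t))$ with transition matrix $\Phi$ is *uniformly observable* if the same inequality holds with $C(s)\Phi(s,t)$ in place of $\Gamma(s)$.

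## III. Problem Formulation

### A. Kinematic Model

The attitude $R\in SO(3)$, position $p$ and velocity $v$ satisfy
$$\dot R=R\omega^\times,\qquad \dot p=v,\qquad \dot v=g+Ra, \tag{1}$$
where $g\ne0$ is the gravity vector. The IMU provides $\omega_m=\omega+b_\omega$ and $a_m=a+b_a$, with unknown constants $b_\omega,b_a\in\mathbb R^3$.

**Assumption 1.** The signals $\omega,a,p,v$ are continuous and bounded. The bounds need not be known.

Following [1], let
$$x=(x_1,\dots,x_5)=(R^\top p,\,R^\top e_1,\,R^\top e_2,\,R^\top e_3,\,R^\top v).$$
Let $A_0\in\mathbb R^{5\times5}$ have entries $(A_0)_{1,5}=1$ and $(A_0)_{5,j+1}=g_j$ for $j=1,2,3$, and zeros elsewhere. Then $A_0^3=0$. Put $A(\omega)=A_0\otimes I_3-I_5\otimes\omega^\times$ and $B=e_5\otimes I_3$.

The full state $X=(x,b_a,b_\omega)$ evolves on $\mathcal M=\{X\in\mathbb R^{21}:[x_2\ x_3\ x_4]\in SO(3)\}$ according to
$$\dot X=f(t,X):=\big(A(\omega_m-b_\omega)x+B(a_m-b_a),\,0,\,0\big). \tag{2}$$
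We denote the true solution by $X(t)$. The value at time $s$ of the solution passing through $Z$ at time $t$ is $\varphi(s,t,Z)$. Under Assumption 1, the distance from an estimate $\hat X\in\mathcal M$ to $X$ is equivalent to the sum of $\|\hat R-R\|$, $\|\hat p-p\|$, $\|\hat v-v\|$ and the two bias errors.

### B. Estimation Problem for Vision-Aided INS

Let $p_i=(p_{i1},p_{i2},p_{i3})$ be a landmark. A calibrated camera at the body-frame point $p_c$ measures the direction of $q_i=R^\top(p_i-p)-p_c$.

1. *Monocular-bearing measurements:* set $\Pi_i=\pi(q_i/\|q_i\|)$ and $y_i=-\Pi_ip_c$.
2. *Stereo-bearing measurements:* let $\Pi_i$ and $y_i$ be the sums of these quantities over the two cameras.

In both cases $y_i=C_ix$, where
$$C_i=\Pi_i\,[\,I_3,\ -p_{i1}I_3,\ -p_{i2}I_3,\ -p_{i3}I_3,\ 0\,]. \tag{3}$$
More generally, we allow any output
$$y=C(t)x+n=\bar C(t)X+n,\qquad \bar C=[\,C,\ 0\,], \tag{4}$$
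with $C$ known, bounded and piecewise continuous. The noise $n$ is piecewise continuous, and $\|n\|_*:=\sup_s\|n\|_{L^2[s,s+1]}$.

**Definition 1.** The motion is *uniformly distinguishable* if there exist $\delta,\mu>0$ such that, for all $t\ge\delta$ and $Z\in\mathcal M$,
$$\big\|\bar C\,(\varphi(\cdot,t,Z)-X)\big\|_{L^2[t-\delta,t]}\ge\mu\min\{1,\|Z-X(t)\|\}. \tag{5}$$

### C. Objectives

An *estimator* is any rule that produces $\hat X(t)$ from a starting time $t_0$, a guess $\hat X_0\in\mathcal M$, and the data $(\omega_m,a_m,C,y)$ on $[t_0,t]$. We require only that it keep a guess that explains the data exactly: if $y=\bar C\varphi(\cdot,t_0,\hat X_0)$ on $[t_0,t]$, then $\hat X(t)=\varphi(t,t_0,\hat X_0)$.

**Definition 2.** An estimator is *robustly GES* along the motion if there exist $c_1,c_2,\lambda,\bar\nu>0$ such that
$$\|X(t)-\hat X(t)\|\le c_1e^{-\lambda(t-t_0)}\|X(t_0)-\hat X_0\|+c_2\|n\|_* \tag{6}$$
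for all $t\ge t_0\ge0$, all $\hat X_0\in\mathcal M$ and all $n$ with $\|n\|_*\le\bar\nu$.

We seek a finite-dimensional observer that is robustly GES whenever any estimator is, together with checkable conditions for this to happen.

## IV. A Hybrid Observer With Bias Estimation

### A. Nonlinear Observer Design

Choose $T>0$ and let $t_k=t_0+kT$. On the $k$-th window $[t_{k-1},t_k]$, the misfit of a terminal state $Z$ is
$$J_k(Z)=\int_{t_{k-1}}^{t_k}\|y(s)-\bar C(s)\varphi(s,t_k,Z)\|^2ds.$$

Each window is assigned one trial gyro bias $w_k$, taken from a sequence of van der Corput type. Write $k$ in base $8$, and let $\mathbf d_l\in\{0,1\}^3$ list the bits of the coefficient of $8^l$. Set
$$\theta_k=\sum_{l\ge0}2^{-l-1}\mathbf d_l,\qquad w_k=\tan(\pi\theta_k),$$
where the tangent acts componentwise and $\tan(\pi/2):=0$. Define
$$\mathcal A(t,w)=\begin{bmatrix}A(\omega_m-w)&-B&Ba_m\\0_{4\times15}&0_{4\times3}&0_{4\times1}\end{bmatrix},\qquad \mathcal C=[\,C,\ 0,\ -y\,].$$

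With $\sigma=y-\bar C\hat X$ and $\mathcal F=\frac{\partial f}{\partial X}(t,\hat X)$, the observer flows on the $k$-th window according to
$$\begin{aligned}
\dot{\hat X}&=f(t,\hat X),\qquad \dot J=\|\sigma\|^2,\qquad \dot\eta=-\mathcal F^\top\eta+\bar C^\top\sigma,\\
\dot H&=-\mathcal F^\top H-H\mathcal F+\bar C^\top\bar C,\\
\dot S&=-\mathcal A(t,w_k)^\top S-S\mathcal A(t,w_k)+\mathcal C^\top\mathcal C.
\end{aligned} \tag{7}$$
The variables $J,\eta,H,S$ start each window at zero. At time $t_k$, two candidates are formed from their final values.

*1) Global candidate.* For $Z=(x',b_a',b_\omega')$, write $z=(x',b_a',1)$. Along (2) one has $\dot z=\mathcal A(t,b_\omega')z$, and therefore
$$z^\top Sz=J_k(Z)\quad\text{whenever } b_\omega'=w_k. \tag{8}$$
Let $Z_k$ minimize (8) over all $Z\in\mathcal M$ with $b_\omega'=w_k$, and let $U_k$ be the minimum.

*2) Local candidate.* For $\xi=(\xi_1,\dots,\xi_5)\in\mathbb R^{15}$, define
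$$E(X)\xi=\Big(\xi_1,\ \tfrac{\xi_2\times x_2}{\sqrt2},\ \tfrac{\xi_2\times x_3}{\sqrt2},\ \tfrac{\xi_2\times x_4}{\sqrt2},\ \xi_3,\ \xi_4,\ \xi_5\Big).$$
The columns of $E(X)$ form an orthonormal basis of the tangent space to $\mathcal M$ at $X$. With $E=E(\hat X)$, set
$$\xi=(E^\top HE+JI_{15})^{-1}E^\top\eta, \tag{9}$$
and $\xi=0$ if $J=0$.

Let $\mathcal P$ return a nearest point of $\mathcal M$, which takes one $3\times3$ singular value decomposition. The jump at $t_k$ is
$$\hat X^+=\begin{cases}Z_k,&\text{if }\|Z_k\|\sqrt{U_k}<\min\{1,J\},\\[2pt] \mathcal P(\hat X+E\xi),&\text{otherwise.}\end{cases} \tag{10}$$

**Remark 1.** The test in (10) compares $\sqrt{U_k}$ with $J$ rather than $\sqrt J$. This prevents the search from spoiling the quadratic convergence of the local step. The factor $\|Z_k\|$ prevents arbitrarily large wrong jumps.

**Remark 2.** The variables $(x_1',x_5',b_a')$ are eliminated from (8) by linear least squares. What remains is a quadratic polynomial on $SO(3)$, so the minimum exists. This is an algebraic problem of fixed size, of the type solved in camera pose estimation [18]. Appendix A shows that minimizing over a sufficiently fine finite subset of $SO(3)$ is enough.

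### B. Error Dynamics and Stability Analysis

Let $\tilde X=X-\hat X$, and define $D(x)$ by $D(x)w=(I_5\otimes w^\times)x$. For any solution $\hat X$ of (2),
$$\dot{\tilde x}=A(\omega_m-\hat b_\omega)\tilde x+D(x)\tilde b_\omega-B\tilde b_a. \tag{11}$$
Whatever the value of $\hat b_\omega$, the transition matrix of $A(\omega_m-\hat b_\omega)$ has the form $e^{A_0(s-t)}\otimes\Theta(s,t)$ with $\Theta\in SO(3)$. Since $A_0^3=0$ and $\|D(x)\|\le\|x\|$, variation of constants gives
$$\|\varphi(s,t,Z)-X(s)\|\le c_0(1+|s-t|)^3\,\|Z-X(t)\| \tag{12}$$
for all $Z$ and all $s,t\ge0$. The constant $c_0\ge1$ depends only on $g$ and $\sup\|x\|$.

**Theorem 1.** *Consider (2) and (4) under Assumption 1. The following statements are equivalent:*

*i) The motion is uniformly distinguishable.*

*ii) Some estimator is robustly GES.*

*iii) The observer (7)–(10) is robustly GES for every sufficiently large $T$.*

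*If (5) holds, then every $T\ge\delta$ is admissible. Moreover, there is an integer $K$, independent of $t_0$ and $\hat X_0$, such that for $n=0$*
$$\|\tilde X(t)\|\le4^{-2^{k-K}}\qquad\text{for all }k\ge K,\ t\ge t_k. \tag{13}$$

*Proof:* See Appendix A.

**Remark 3.** If $\delta$ is unknown, run $2^q$ windows of length $T=q$, successively for $q=1,2,\dots$. This observer has no tuning parameter. For $n=0$, its error tends to zero from every initial estimate, along every uniformly distinguishable motion satisfying Assumption 1 (see the end of Appendix A).

**Remark 4.** If the biases are known, delete their coordinates from the state and take $w_k=b_\omega$. The same proof then gives $K=1$. In this case, uniform observability of $(A(\omega),C)$ and (12) imply (5). For bounded motions, Theorem 1 thus covers the setting of [1, Theorem 1], with GES in place of AGAS.

### C. Observability Analysis

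We first show that the hypothesis of the bias-free theory has to be changed.

**Proposition 1.** *There exist three non-aligned landmarks in a horizontal plane, and two smooth periodic motions with constant biases, such that:*

*i) the monocular pair $(A(\omega),C)$ is uniformly observable along each motion;*

*ii) the two motions produce the same IMU readings and the same bearings;*

*iii) their attitudes do not converge to each other.*

*Proof:* See Appendix B.

An observer with a given initial condition returns the same estimate for both motions. Hence no observer is AGAS for both.

We now verify (5) with two landmarks. Further landmarks can only increase its left-hand side. For related observability studies of visual-inertial systems, see [19].

**Assumption 2.** Two landmarks $p_1\ne p_2$ are measured at all times, and $\ell=(p_1-p_2)/\|p_1-p_2\|$ is not parallel to $g$. The signals $\omega,\dot\omega,a$ are bounded and uniformly continuous.

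#### 1) Stereo-bearing measurements

**Lemma 1.** *Let Assumptions 1 and 2 hold. If $\Pi_1,\Pi_2$ are uniformly positive definite and $[\,I_3,\ R^\top]$ is PE, then the motion is uniformly distinguishable.*

*Proof:* See Appendix C.

#### 2) Monocular-bearing measurements

Let $p^c=p+Rp_c$ be the camera centre, and let $\ell_\perp$ be the unit vector along $(p_1-p^c)\times(p_2-p^c)$. The frame $G=[\,\ell,\ \ell_\perp\times\ell,\ \ell_\perp]$ satisfies $\dot G=G(\gamma e_1)^\times$, where $\gamma$ is the angular rate of the camera around the line $p_1p_2$. For a constant $\beta\in\mathbb R^3$, put $W=\gamma e_1+G^\top R\beta$ and
$$P_t(\beta)=W_1\dot W_2-W_2\dot W_1+W_3(W_1^2+W_2^2). \tag{14}$$
This is a cubic polynomial in $\beta$ without constant term. Let $\psi(t)\in\mathbb R^{1\times19}$ be the row of its coefficients. The key fact, proved in Appendix C, is that a gyro bias error compatible with the data is a root of every $P_t$.

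**Lemma 2.** *Let Assumptions 1 and 2 hold, and let $p^c$ stay a positive distance away from the line $p_1p_2$. If $\psi$ and $\Gamma=[\,I_3,\ R^\top,\ R^\top\ddot p^c\,]$ are PE, then the motion is uniformly distinguishable.*

*Proof:* See Appendix C.

**Proposition 2.** *Fix a period and two landmarks not on a vertical line. Among the smooth motions of that period for which $p^c$ avoids the line $p_1p_2$, the hypotheses of Lemma 2 hold on an open dense set in the $C^\infty$ topology.*

*Proof:* See Appendix D.

**Remark 5.** The landmark requirement is minimal. If all landmarks lie on one vertical line, a constant rotation of the motion about that line changes no measurement.

With two landmarks, the pair $(A(\omega),C)$ of [1] is never uniformly observable. Indeed, take $u\neq0$ orthogonal to $g$ and $\ell$. Then $(p_1^\top u,u,0)\otimes R^\top e_1$ solves $\dot x=A(\omega)x$ and gives zero output.

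## V. An Observer With One-Window Acquisition

The bound on $K$ in Appendix A is polynomial in $1/\mu$ and in the size of the biases, and it can be large. Additional states remove this delay.

Let $S(t,w)$ solve the last equation of (7) with $w$ in place of $w_k$. Fix an order $m$, and put $\mathcal G_i=\operatorname{blkdiag}(I_5\otimes e_i^\times,0_{4\times4})$. The Taylor coefficients $S_\iota$ of $S(t,\cdot)$ at $w=0$, for multi-indices $|\iota|\le m$, obey
$$\dot S_\iota=-\mathcal A(t,0)^\top S_\iota-S_\iota\mathcal A(t,0)-\sum_{i:\,\iota_i>0}\big(\mathcal G_i^\top S_{\iota-e_i}+S_{\iota-e_i}\mathcal G_i\big), \tag{15}$$
with $\mathcal C^\top\mathcal C$ added when $\iota=0$. They also start each window at zero. With integrals taken over the window, let
$$\kappa_0=1+\max_{|\tau|\le T}\|e^{A_0\tau}\|\Big(1+T+\int\|a_m\|\Big),\qquad \kappa=\kappa_0^2\int\|\mathcal C\|^2.$$
At time $t_k$, define
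$$\bar U(Z)=\sum_{|\iota|\le m}(b_\omega')^\iota\,z^\top S_\iota z+\kappa\,\frac{(2T\|b_\omega'\|)^{m+1}}{(m+1)!}\,\|z\|^2. \tag{16}$$
Choose $Z'\in\mathcal M$ with $\bar U(Z')\le\inf_{\mathcal M}\bar U+2^{-m}$, which is a finite-dimensional but nonconvex algebraic problem. If $\bar U(Z')<U_k$, use $(Z',\bar U(Z'))$ in place of $(Z_k,U_k)$ in (10).

**Proposition 3.** *Theorem 1 holds for the modified observer, for every $m$. Under (5) with $T\ge\delta$, one can take $K=1$ as soon as*
$$m\ge\max\big\{4eT\|b_\omega\|,\ c_3\log(2+\mu^{-1}+\|b_a\|+\|b_\omega\|)\big\}, \tag{17}$$
*where $c_3$ depends only on $T$, $g$ and the bounds on $x$, $a$ and $C$.*

*Proof:* See Appendix E.

## VI. Conclusion

Along bounded motions, a finite-dimensional observer can estimate the navigation state and both IMU biases with robust global exponential stability exactly when (5) holds. Two landmarks and one camera suffice for generic periodic motions, whereas the bias-free observability condition does not suffice even with three.

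Our observer is hybrid, and we do not settle whether a smooth Riccati-type design can be AGAS with biases. The necessity statement concerns estimators that use the bearings through (4), as in [1], and robustness is proved only for noise in $y$. Sampled images and numerical evaluation are left for future work.

## Appendix

### A. Proof of Theorem 1

The implication iii) ⇒ ii) is immediate. Note that the observer is an estimator in the sense of Section III-C, since $J=0$ gives $\hat X^+=\hat X$.

**ii) ⇒ i).** We adapt the usual necessity argument [9], [10]. Choose $\delta$ with $c_0c_1(1+\delta)^3e^{-\lambda\delta}\le1/2$. Given $t\ge\delta$ and $Z\in\mathcal M$, let $N$ be the left-hand side of (5), and suppose that $N\le\bar\nu$.

Start the estimator at $t_0=t-\delta$ from $\varphi(t_0,t,Z)$. Take $n=\bar C(\varphi(\cdot,t,Z)-X)$ on $[t_0,t]$ and $n=0$ elsewhere. The guess explains the data exactly, so $\hat X(t)=Z$. By (6) and (12),
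$$\|Z-X(t)\|\le\tfrac12\|Z-X(t)\|+c_2N.$$
Hence (5) holds with $\mu=\min\{\bar\nu,1/(2c_2)\}$.

**i) ⇒ iii).** We use two geometric facts. For $Z,Z'\in\mathcal M$ and $Y\in\mathbb R^{21}$,
$$\|\mathcal P(Y)-Z\|\le2\|Y-Z\|,\qquad \|(I-E(Z)E(Z)^\top)(Z'-Z)\|\le\tfrac12\|Z'-Z\|^2. \tag{18}$$
The first follows from the triangle inequality. For the second, let $Q$ and $Q+V$ be the rotation blocks of $Z$ and $Z'$. The normal component of $V$ is $\frac12Q(Q^\top V+V^\top Q)=-\frac12QV^\top V$.

Fix $T\ge\delta$, assume $\mu\le1$ without loss of generality, and put
$$\Lambda=c_0(1+T)^3,\quad L=\sqrt T\,\Lambda\sup\|C\|,\quad \bar X=\sup\|X\|,\quad \nu=\sqrt{\lceil T\rceil}\,\|n\|_*.$$
By (5) and (12), every $Z\in\mathcal M$ satisfies
$$\mu\min\{1,\|Z-X(t_k)\|\}-\nu\le\sqrt{J_k(Z)}\le L\|Z-X(t_k)\|+\nu. \tag{19}$$

Let $d_k$ be the error norm just before the jump at $t_k$. Let $\bar d_k$ be $\Lambda$ times the error norm just after it, with $\bar d_0=\Lambda\|\tilde X(t_0)\|$. By (12), $\bar d_k$ bounds the error on $[t_k,t_{k+1})$, and $d_{k+1}\le\bar d_k$. At the jump, $J=J_k(\hat X)$. In Steps 1–3, the only property of $(Z_k,U_k)$ that we use is
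$$Z_k\in\mathcal M,\qquad J_k(Z_k)\le U_k. \tag{20}$$

Let $\Psi$ be the transition matrix of $\mathcal F$, and define $\mathcal O:\mathbb R^{15}\to L^2[t_{k-1},t_k]$ by $\mathcal O\xi=\bar C\Psi(\cdot,t_k)E\xi$. Integrating (7) gives $E^\top HE=\mathcal O^*\mathcal O$ and $E^\top\eta=\mathcal O^*\sigma$.

*Step 1: small errors.* Let $d=d_k\le1$ and $\nu\le1$. The constants in $O(\cdot)$ depend only on $g$, $\sup\|x\|$, $\sup\|C\|$ and $T$, and grow at most polynomially in $T$.

On the window, $\|\tilde X\|\le\Lambda d$, so $\hat x=O(1)$. Let $\Psi_0$ be the transition matrix of $\frac{\partial f}{\partial X}(t,X(t))$. The argument for (12) gives $\Psi=O(1)$ and $\Psi_0=O(1)$. The two Jacobians differ by $O(d)$, so $\Psi-\Psi_0=O(d)$. Also $E(\hat X)-E(X)=O(d)$.

Letting $Z\to X(t_k)$ in (5) along curves in $\mathcal M$ gives $\|\bar C\Psi_0(\cdot,t_k)E(X(t_k))\xi\|_{L^2}\ge\mu\|\xi\|$ for all $\xi$. Therefore $\mathcal O^*\mathcal O\ge\frac{\mu^2}4I$ when $d/\mu$ is small enough.

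By (11), $\dot{\tilde X}=\mathcal F\tilde X+O(d^2)$. Put $\xi^\circ=E^\top\tilde X(t_k^-)$. By (18), $\tilde X(t_k^-)=E\xi^\circ+O(d^2)$. Thus $\sigma=\mathcal O\xi^\circ+\varrho$ with $\|\varrho\|_{L^2}=O(d^2+\nu)$. Moreover, (19) gives $J=O(d^2+\nu)$. It follows that
$$\xi-\xi^\circ=(\mathcal O^*\mathcal O+JI)^{-1}(\mathcal O^*\varrho-J\xi^\circ)=O\big(\mu^{-2}(d^2+\nu)\big).$$
By (18), the error of the local candidate satisfies the same bound.

If $Z_k$ is selected instead, then $\sqrt{U_k}<J$, because $\|Z_k\|\ge\sqrt3$. By (19) and (20),
$$\mu\min\{1,\|Z_k-X(t_k)\|\}\le J+\nu=O(d^2+\nu).$$
The right-hand side is less than $\mu$ when $d/\mu$ and $\nu/\mu$ are small, and the same error bound follows.

Hence there is $c_4\ge1$, with $c_4=O(1)$, such that $d_k,\nu\le\mu/c_4$ implies $\bar d_k\le M(d_k^2+\nu)$, where $M=c_4/\mu^2$. Set
$$r=\frac1{4M},\qquad \varepsilon=\frac{\mu^2r^2}{9\Lambda(\bar X+1)}, \tag{21}$$
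and assume from now on that $\nu\le\varepsilon$. Then
$$d_k\le r\ \Longrightarrow\ \bar d_k\le M(d_k^2+\nu)\le\tfrac14d_k+M\nu\le r. \tag{22}$$

*Step 2: large errors.* For $J>0$ one has $\|(\mathcal O^*\mathcal O+JI)^{-1}\mathcal O^*\|\le1/(2\sqrt J)$ and $\|\sigma\|_{L^2}=\sqrt J$. So $\|\xi\|\le1/2$ always, and by (18) the local candidate has error at most $d_k+1$.

Suppose that $Z_k$ is selected. If $\sqrt{U_k}<\mu/2$, then (19) and (20) give $\|Z_k-X(t_k)\|<1$. Otherwise, (10) gives $\|Z_k\|<2/\mu$. Thus there is a constant $M_1\ge1$ such that
$$d_k>r\ \Longrightarrow\ \bar d_k\le\Lambda(d_k+1+2/\mu+\bar X)\le M_1d_k. \tag{23}$$

*Step 3: acquisition.* We claim that
$$U_k\le4\varepsilon^2\ \Longrightarrow\ \bar d_k\le r. \tag{24}$$
By (22), we may assume $d_k>r$. Then (19) gives $J\ge\mu^2r^2/4$. It also gives $\|Z_k-X(t_k)\|\le3\varepsilon/\mu\le r/\Lambda$. Consequently,
$$\|Z_k\|\sqrt{U_k}\le2\varepsilon(\bar X+1)<\mu^2r^2/4\le\min\{1,J\}.$$
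So $Z_k$ is selected, which proves (24).

*Step 4: the search.* Let $\rho=\min\{1,\varepsilon/L\}$. For each component $b$ of $b_\omega$, the set $\{\theta\in[0,1):|\tan(\pi\theta)-b|\le\rho/2\}$ contains an interval of length $h=\rho/(4\pi(1+\|b_\omega\|^2))$. It therefore contains a dyadic interval of length $2^{-l}$, where $h/4<2^{-l}\le h/2$.

Any $8^l$ consecutive points $\theta_k$ visit every dyadic cube of side $2^{-l}$. Put
$$K=8^l\le\big(16\pi(1+\|b_\omega\|^2)/\rho\big)^3.$$
Then $\|w_k-b_\omega\|\le\sqrt3\rho/2$ for some $1\le k\le K$. Applying (19) to $Z=(x(t_k),b_a,w_k)$ gives $\sqrt{U_k}\le L\rho+\nu\le2\varepsilon$. The same inequality holds if the rotation in (8) is restricted to a $\rho/2$-net of $SO(3)$ in the Frobenius norm, as claimed in Remark 2.

*Step 5: conclusion.* By (22) and (24), $\bar d_k\le r$ for all $k\ge K$. By (22) and (23),
$$\bar d_k\le M_1\bar d_{k-1}+M\nu\quad(k\ge1),\qquad \bar d_k\le\tfrac14\bar d_{k-1}+M\nu\quad(k>K).$$
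Hence
$$\bar d_k\le(4M_1)^K4^{-k}\bar d_0+(KM_1^K+2)M\nu.$$
This gives (6) with $\lambda=(\ln4)/T$ and $\bar\nu=\varepsilon/\sqrt{\lceil T\rceil}$. For $n=0$, one has $M\bar d_K\le1/4$ and $M\bar d_k\le(M\bar d_{k-1})^2$ for $k>K$, which gives (13). ∎

*Proof of Remark 3.* The quantities $\Lambda$, $1/r$ and $K$ grow at most polynomially in $T$. By (13), the error at the end of stage $q$ is at most $4^{-2^q}$ for all large $q$. For the constants of stage $q+1$, eventually $\Lambda4^{-2^q}\le r$. By (22), the error then stays below $\Lambda4^{-2^q}$ throughout that stage, and this bound tends to zero. ∎

### B. Proof of Proposition 1

Identify $\mathbb R^3$ with $\mathbb R\times\mathbb C$, so that $e_2=(0,1)$ and $g=(0,-\mathrm i\mathsf g)$ with $\mathsf g>0$. Take $p_c=0$, $p_1=e_1$, $p_2=-e_1$ and $p_3=e_2$. Put
$$\chi(t)=1+r(t)e^{\mathrm it},\qquad r(t)=3+\tfrac{\mathsf g}2(1-\sin t).$$
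The first motion is $R=I_3$, $p=(0,\chi)$, with zero biases. In the second, $R'$ is the rotation about $e_1$ that multiplies the complex coordinate by $-e^{-2\mathrm it}$, and $p'=R'p$. Item iii) is clear.

For $i=1,2$, one has $R'^\top(p_i-p')=p_i-p$. For the third landmark,
$$p_3-p=(0,-re^{\mathrm it}),\qquad R'^\top(p_3-p')=\big(0,-(r+2\cos t)e^{\mathrm it}\big).$$
Since $r\ge3$, all three bearings agree, including their signs.

Next, $\omega=0$ and $\omega'=-2e_1$. The real coordinate of $a'-a$ is zero, and its complex coordinate is
$$-4\mathrm i\dot\chi-4\chi-\mathrm i\mathsf g(1+e^{2\mathrm it})=-4-\mathrm i(4\dot r+2\mathsf g\cos t)e^{\mathrm it}=-4.$$
With $b_\omega'=2e_1$ and $b_a'=4e_2$, the IMU readings agree. This proves ii).

For i), consider either motion and a solution of $\dot{\tilde x}=A(\omega)\tilde x$ with $C\tilde x=0$ on an interval of length $6\pi$. Then $\epsilon=(I_5\otimes R)\tilde x$ satisfies $\dot\epsilon=(A_0\otimes I_3)\epsilon$. So $h_i=\epsilon_1-\sum_jp_{ij}\epsilon_{j+1}$ is a vector polynomial of degree at most two, parallel to the inertial line of sight to $p_i$.

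Each line of sight is $2\pi$-periodic and nonconstant. Each of its directions is taken at three distinct times, so $h_i$ is identically parallel to each of them. Hence $h_i\equiv0$ for $i=1,2,3$, which gives $\epsilon_1=\epsilon_2=\epsilon_3=0$. The equations $\dot\epsilon_1=\epsilon_5$ and $\dot\epsilon_5=-\mathsf g\epsilon_4$ then give $\epsilon=0$. The Gramian is thus positive definite on every such interval, and uniformly so by continuity and periodicity. ∎

### C. Proof of Lemmas 1 and 2

By (3), the output difference between two solutions has blocks $\pm\Pi_i(q_i'-q_i)$. In the stereo case we may replace $\Pi_i$ by $I_3$, which affects only the value of $\mu$.

Let $\delta$ be a common window length for the PE conditions, and suppose that (5) fails for every $\mu$. Then there are windows of length $\delta$ and solutions $X_j'$ in $\mathcal M$, at terminal distance $d_j>0$ from the true solution, whose output differences have $L^2$ norms $N_j$ with
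$$N_j/\min\{1,d_j\}\to0.$$

Translate all windows to $[0,\delta]$, and call the translated true solutions $X_j$. By the Arzelà–Ascoli theorem, along a subsequence their components $(R,p)$ converge in $C^2$. From now on, unprimed symbols without the index $j$ refer to the limit motion.

The PE inequalities pass to the limit. Thus the columns of $[I_3,R^\top]$ are linearly independent functions on $[0,\delta]$. In the monocular case, so are the columns of $\Gamma$ and the entries of $\psi$. In particular, $u=R^\top\ell$ is not constant.

With $h=G^\top R\beta$, the linear and cubic parts of (14) are
$$P^{(1)}_t(\beta)=\gamma\dot h_2-\dot\gamma h_2+\gamma^2h_3,\qquad P^{(3)}_t(\beta)=h_3(h_1^2+h_2^2).$$
In the monocular case, independence of the entries of $\psi$ implies that $\gamma\not\equiv0$. It also implies:

(∗) If one of $P_t(\beta)$, $P_t^{(1)}(\beta)$, $P_t^{(3)}(\beta)$ vanishes for almost all $t$, then $\beta=0$.

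Any other solution satisfies $\dot R'=R'(\omega+\beta)^\times$ and $\ddot p'=g+R'(a+\alpha)$, where $\beta=b_\omega-b_\omega'$ and $\alpha=b_a-b_a'$. The unit vector $u'=R'^\top\ell=(q_1'-q_2')/\|p_1-p_2\|$ and its coordinates $\zeta=G^\top Ru'$ obey
$$\dot u'=-(\omega+\beta)\times u',\qquad \dot\zeta=-W\times\zeta. \tag{25}$$
After passing to a further subsequence, one of four cases occurs. We show that each is impossible.

*Case 1: $d_j$ has a finite positive limit.* In the limit we obtain a solution $X'\ne X$ with $\Pi_i(q_i'-q_i)\equiv0$.

In the stereo case, $q_i'=q_i$ and $u'=u$. Then (25) gives $\beta\times u\equiv0$, so $\beta=0$.

In the monocular case, $q_i'$ is parallel to $q_i$, so $\zeta_3\equiv0$. By (25),
$$W_1\zeta_2=W_2\zeta_1,\qquad \zeta_1\dot\zeta_2-\zeta_2\dot\zeta_1=-W_3.$$
Thus $(W_1,W_2)=\phi\,(\zeta_1,\zeta_2)$ with $\phi=W_1\zeta_1+W_2\zeta_2$ of class $C^1$, and $W_1\dot W_2-W_2\dot W_1=-\phi^2W_3$. This says that $P_t(\beta)\equiv0$, so $\beta=0$ by (∗). Now $W=\gamma e_1$, so $\zeta$ is constant and $\gamma\zeta_2\equiv0$. Hence $u'=\pm u$.

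In both cases, $\beta=0$ and $q_i'=\varsigma q_i$ for a constant sign $\varsigma$. In the monocular case this uses the linear independence of $q_1$ and $q_2$. In the stereo case $\varsigma=1$.

It follows that $R'=QR$ with $Q$ constant, $Q^\top\ell=\varsigma\ell$, and $p_1-p'^c=\varsigma Q(p_1-p^c)$. The dynamics also give $\ddot p'^c=g+Q(\ddot p^c-g)+QR\alpha$. Comparing the two expressions for $\ddot p'^c$ yields
$$\alpha+R^\top(Q^\top g-g)+(1-\varsigma)R^\top\ddot p^c\equiv0.$$
By independence, $\alpha=0$, $Qg=g$ and $\varsigma=1$. Since $Q$ fixes both $g$ and $\ell$, it is the identity. So $X'=X$, a contradiction.

*Case 2: $d_j\to0$.* By (11) and (18), a subsequence of $(X_j'-X_j)/d_j$ converges uniformly to a nonzero solution of the variational equation along the limit motion, tangent to $\mathcal M$. Denote the corresponding first-order variations by $\Delta$. They satisfy $\Pi_i\Delta q_i\equiv0$.

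In the stereo case, $\Delta q_i=0$ and $\Delta u=0$. Then (25) gives $\Delta\beta\times u\equiv0$, so $\Delta\beta=0$.

In the monocular case, $\Delta\zeta_1=\Delta\zeta_3=0$. With $h=G^\top R\Delta\beta$, linearizing (25) gives $h_2=\gamma\Delta\zeta_2$ and $\frac d{dt}\Delta\zeta_2=-h_3$. Therefore $P^{(1)}_t(\Delta\beta)\equiv0$, and $\Delta\beta=0$ by (∗). Then $\Delta\zeta_2$ is constant and $\gamma\Delta\zeta_2\equiv0$, so $\Delta u=0$. Thus $\Delta q_1=\Delta q_2$ is parallel to both $q_1$ and $q_2$, and hence vanishes.

In both cases, $\Delta R=\vartheta^\times R$ for a constant $\vartheta$ parallel to $\ell$, and $\Delta p=\vartheta\times(p-p_1)$. Comparing with $\Delta\ddot p=\vartheta\times Ra+R\Delta\alpha$ gives $\Delta\alpha=R^\top(\vartheta\times g)$. By independence, $\Delta\alpha=0$ and $\vartheta\times g=0$. So $\vartheta=0$ and the variation is zero, a contradiction.

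*Case 3: $d_j\to\infty$ and $\beta_j\to\beta$.* By (11), a subsequence of $(X_j'-X_j)/d_j$ converges uniformly to a nonzero limit $(\epsilon,-\bar\alpha,0)$ with $\dot\epsilon=A(\omega+\beta)\epsilon+B\bar\alpha$. Since $SO(3)$ is bounded, $\epsilon_2=\epsilon_3=\epsilon_4=0$. The output condition becomes $\Pi_1\epsilon_1=\Pi_2\epsilon_1=0$, so $\epsilon_1\equiv0$. The differential equation then gives $\epsilon_5\equiv0$ and $\bar\alpha=0$, a contradiction.

*Case 4: $\|\beta_j\|\to\infty$.* We may assume that $\beta_j/\|\beta_j\|\to\bar\beta$, and that $Y_j=u_j'u_j'^\top$ converges weakly in $L^2$ to some $Y\ge0$ of trace one. By (25),
$$\dot Y_j=Y_j(\omega_j+\beta_j)^\times-(\omega_j+\beta_j)^\times Y_j.$$
Divide by $\|\beta_j\|$ and pass to the limit in the sense of distributions. Then $Y$ commutes with $\bar\beta^\times$ almost everywhere, so
$$Y=\tau\,\bar\beta\bar\beta^\top+\tfrac{1-\tau}2\,\pi(\bar\beta),\qquad \tau(t)\in[0,1].$$

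In the stereo case, $u_j'\to u$ in $L^2$, so $Y=uu^\top$ has rank one. This forces $u=\pm\bar\beta$ to be constant, a contradiction.

In the monocular case, $R^\top\ell_\perp$ is orthogonal to $q_1$ and $q_2$, and likewise along each $X_j$. Hence $N_j\to0$ implies $\ell_\perp^\top RYR^\top\ell_\perp=0$ almost everywhere. So $s=\ell_\perp^\top R\bar\beta$ belongs to $\{0,\pm1\}$, and $P_t^{(3)}(\bar\beta)=s(1-s^2)=0$ almost everywhere. This contradicts (∗). ∎

### D. Proof of Proposition 2

For a periodic motion, PE is equivalent to positive definiteness of the Gramian over one period, which is an open condition.

The values of $\psi$ and $\Gamma$ are analytic functions of the jet $(R,\omega,p^c,\dot p^c,\ddot p^c)$, which ranges over a connected analytic manifold. Jets at finitely many distinct times can be perturbed independently by $C^\infty$-small periodic changes of the motion. A nonzero analytic function has a nowhere dense zero set. For density, it therefore suffices to find finitely many jets with $\det\sum_j\Gamma_j^\top\Gamma_j\ne0$, and finitely many with $\det\sum_j\psi_j^\top\psi_j\ne0$.

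For $\Gamma$, take $\ddot p^c=0$ with $R$ equal to $I_3$ and to the half-turns about $e_1$ and $e_2$. Add one jet with $\ddot p^c\ne0$. The four matrices have trivial common kernel.

For $\psi$, we must show that the polynomials (14) span all polynomials of degree at most three without constant term. One has $\dot h=(G^\top R\omega-\gamma e_1)\times h$. Choosing $\gamma=0$ and $G^\top R\omega=se_3$ gives
$$P=-\dot\gamma\,h_2+s\,(h_1^2+h_2^2)+h_3(h_1^2+h_2^2),$$
where $\dot\gamma$, $s$ and $R$ are arbitrary. So the span contains all rotations of each of $h_2$, $h_1^2+h_2^2$ and $h_3(h_1^2+h_2^2)$. The first two families span the linear and the quadratic forms. For the third, write
$$h_3(h_1^2+h_2^2)=\tfrac25h_3\|h\|^2-\big(h_3^3-\tfrac35h_3\|h\|^2\big).$$
The cubic forms are the direct sum of two inequivalent irreducible representations of $SO(3)$, corresponding to spherical harmonics of degrees one and three. The displayed form has a nonzero component in each, so its rotations span all cubic forms. ∎

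### E. Proof of Proposition 3

Let $\Theta_w$ be the transition matrix of $-(\omega_m-w)^\times$. Its $j$-th derivative with respect to $w$ in a unit direction is $j!$ times a time-ordered $j$-fold integral of products of matrices of norm one. On a window, this derivative therefore has norm at most $T^j$.

By variation of constants, the corresponding derivative of the transition matrix of $\mathcal A(\cdot,w)$ has norm at most $\kappa_0T^j$. By the Leibniz rule, that of $S(t_k,w)$ has norm at most $\kappa(2T)^j$. Taylor's theorem now gives, for all $Z\in\mathcal M$,
$$J_k(Z)\le\bar U(Z)\le J_k(Z)+2\kappa\,\frac{(2T\|b_\omega'\|)^{m+1}}{(m+1)!}\,\|z\|^2.$$
The modification thus preserves (20) and can only decrease $U_k$. Hence Appendix A applies for every $m$.

Now let $m\ge4eT\|b_\omega\|$ and take $Z=X(t_k)$. Then $J_k(Z)\le\nu^2$, and the fraction above is at most $2^{-m-1}$ because $(m+1)!\ge((m+1)/e)^{m+1}$. So the value used in (10) is at most
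$$\nu^2+2^{-m}\big(1+\kappa(\bar X^2+1)\big).$$
For $\nu\le\varepsilon$, this is at most $4\varepsilon^2$ once $2^m\ge(1+\kappa(\bar X^2+1))/\varepsilon^2$. By (21) and the definition of $\kappa$, the last quantity is bounded by a polynomial in $\mu^{-1}$, $\|b_a\|$ and $\|b_\omega\|$. Under (17), the implication (24) therefore applies at $k=1$, and Step 5 holds with $K=1$. ∎
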